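\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lk}{lk}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}

\title{Sharp limit theorems for Betti numbers in the Random Connection Model and the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Betti numbers of the marked stationary Random Connection Model are known to be asymptotically normal if the vertex degrees have many moments. We determine how many are needed and what can happen with fewer. A finite $m$-th moment guarantees a central limit theorem for the $p$-th Betti number, for all connection functions, if and only if $m\geq p+1+\sqrt{p^2+1}$. Below this threshold, the optimal fluctuation exponent is $(p+1)/m-p/m^2$. For the Boolean model with convex grains, we prove the central limit theorem in every degree under a second moment condition. For grains of bounded eccentricity, such as balls, we characterize the grain distributions for which a limit law exists and identify all limit laws. Finally, we show that all Betti numbers of scale-free percolation with infinite degree variance obey a law of large numbers on the scale of the volume, although the number of high-dimensional simplices grows superlinearly.
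\end{abstract}

\noindent{\small\textbf{MSC:} 60F05, 60D05, 55U10, 05C80}

\section{Introduction}

Many networks contain hubs, and many porous materials contain grains of very different sizes. Spatial random graphs, and the simplicial complexes built on them, describe such heterogeneity through marks. Their topology is summarized by the Betti numbers $\beta_p$, which count components, loops and holes of higher dimension. For models without marks, central limit theorems (CLTs) for Betti numbers were proved in \cite{YSA,CanTrinh}. With marks, a single vertex may create or fill an enormous number of holes. The question is then how much heterogeneity the classical limit theorems can tolerate.

We study this question in the \textit{Random Connection Model (RCM)} for simplicial complexes of Pabst \cite{PabstEuler,Pabst}. Let $\A$ be a Borel space with a probability measure $\Theta$, and let $\Phi$ be a Poisson process on $\R^d\times\A$ with intensity measure $\mu:=\gamma\lambda_d\otimes\Theta$, $\gamma>0$. Fix measurable, symmetric and translation-invariant connection functions $\varphi_j:(\R^d\times\A)^{j+1}\to[0,1]$, $1\leq j\leq\alpha$. The random complex $\Delta$ has vertex set $\Phi$ and is built in order of increasing dimension. A set of $j+1$ vertices whose proper faces are all present becomes a simplex with the probability given by $\varphi_j$, independently of all other decisions. If $\varphi_j\equiv1$ for $j\geq2$ and $\alpha\geq p+1$, then $\beta_p$ is the Betti number of the \textit{clique complex} of the underlying graph. A vertex with mark $a$ has expected degree
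\[
\pi(a):=\int\varphi_1\big((0,a),z\big)\,\mu(\mathrm dz).
\]

Let $V\sim\Theta$. In \cite{Pabst}, a CLT for $\beta_p$ is proved under the condition $\E[\pi(V)^{3(p+1)}]<\infty$, and a law of large numbers is proved for bounded $\pi$. Counting $p$-simplices or $(p+1)$-simplices suggests that the true exponent for the CLT should be $2p$ or $2p+2$. Our main result shows that it is
\[
m_p:=p+1+\sqrt{p^2+1}.
\]
The CLT holds at this exponent, and for every smaller one it fails already for clique complexes, whatever normalization is used. We also find the exact exponent for the law of large numbers, the largest possible order of the fluctuations between the two thresholds, and a necessary and sufficient condition for the asymptotic variance to be positive. The main new tool is a sharp deterministic inequality between the degrees of a complex and the effects that its vertices have on $\beta_p$ (Proposition~\ref{P:ineq}). We combine it with the stabilization argument of \cite{YSA}, the block approximation of \cite{Trinh,CanTrinh,Pabst} and the variance formulas of \cite{LNS,Pabst}.

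For the principal marked models much less is needed. One of them is \textit{scale-free percolation} \cite{DW}, the infinite-volume form of geometric inhomogeneous random graphs and, for $d=1$, of hyperbolic random graphs \cite{BKL}. If its degrees have finite variance, we obtain the CLT for all $p$. If they have a power-law tail of index less than two, the number of large cliques grows faster than the volume \cite{MS}. We show that all Betti numbers nevertheless have finite densities.

Another is the \textit{Boolean model} $Z$. Hug, Last and Schulte \cite{HLS} proved a CLT for additive functionals of $Z\cap W$, for growing windows $W$, when the intrinsic volumes of the grains have second moments. The CLT for Betti numbers in \cite[Corollary~8.1]{Pabst} requires moments of order $3(p+1)$ and concerns the union of the grains with germ in $W$. We prove it for both sets under the condition of \cite{HLS}. For grains of bounded eccentricity we then determine all limit laws, without assuming any regularity of the tail. Stable limits are known for the volume fraction \cite{BDS} and for subgraph counts in scale-free spatial graphs \cite{HJ,HO,HOT}, and they were conjectured in \cite{HJ} for the Betti numbers of the age-dependent RCM. From these works we take the idea of comparing a functional with a sum over its largest marks.

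The results are stated in Section~\ref{S:main}, and Section~\ref{S:pre} collects the tools. The general limit theorems are proved in Section~\ref{S:proof}, the positivity of the limits in Section~\ref{S:pos} and the optimality of the conditions in Section~\ref{S:opt}. Sections~\ref{S:sfp} and~\ref{S:bool} treat scale-free percolation and the Boolean model.

\section{Main results}\label{S:main}

We fix $p\in\N_0$, take homology over an arbitrary field, and always assume that $\pi(V)<\infty$ almost surely. For a Borel set $W\subset\R^d$, we write $|W|$ for its volume and $\Delta_W$ for the subcomplex induced by $\Phi_W:=\Phi\cap(W\times\A)$. Unless stated otherwise, $W$ is a closed axis-parallel cube and limits are taken as $|W|\to\infty$.

\begin{Def}
A family of random variables $(F_W)$ satisfies the CLT if there is $\sigma^2\in[0,\infty)$ with
\[
\frac{\V(F_W)}{|W|}\to\sigma^2\qquad\text{and}\qquad\frac{F_W-\E F_W}{\sqrt{|W|}}\xrightarrow{d}N(0,\sigma^2).
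\]
We call $\beta_p$ trivial if $\beta_p(\Delta_W)=0$ almost surely for every $W$.
\end{Def}

For $m\geq\max\{1,p\}$ put
\[
\chi_p(m):=\frac{p+1}{m}-\frac{p}{m^2}.
\]
This function is strictly decreasing. It equals $1$ at $m=\max\{1,p\}$ and $1/2$ at $m=m_p$.

\begin{Th}[Limit theorems for arbitrary connection functions]\label{T:main}\leavevmode
\begin{enumerate}
\item[(i)] If $\E[\pi(V)^p]<\infty$, then $\beta_p(\Delta_W)/|W|$ converges in $L^1$ to a constant $b_p<\infty$.
\item[(ii)] If $\E[\pi(V)^m]<\infty$, where $\max\{1,p\}<m<m_p$, then with $\chi=\chi_p(m)$
\[
\frac{\beta_p(\Delta_W)-\E\beta_p(\Delta_W)}{|W|^{\chi}}\to0\qquad\text{in }L^{1/\chi}.
\]
\item[(iii)] If $\E[\pi(V)^{m_p}]<\infty$, then $\beta_p(\Delta_W)$ satisfies the CLT.
\end{enumerate}
The limit $b_p$ in (i) and the asymptotic variance in (iii) are positive if and only if $\beta_p$ is not trivial.
\end{Th}

For instance, the first Betti number needs $2+\sqrt2$ moments. No part of the theorem can be improved.

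\begin{Th}[Optimality]\label{T:opt}\leavevmode
\begin{enumerate}
\item[(i)] For $0<m<p$, there is a clique complex model with $\E[\pi(V)^m]<\infty$ in which $\beta_p(\Delta_W)/|W|\to\infty$ in probability.
\item[(ii)] Let $\max\{1,p\}<m<m_p$, and let $\eps(t)\to0$ as $t\to\infty$. There are a clique complex model with $\E[\pi(V)^m]<\infty$, cubes with $|W_k|\to\infty$ and positive numbers $y_k\geq\eps(|W_k|)\,|W_k|^{\chi_p(m)}$ such that
\[
\frac{\beta_p(\Delta_{W_k})-\E\beta_p(\Delta_{W_k})}{y_k}\xrightarrow{d}\xi-\E\xi,
\]
where $\xi$ is Bernoulli distributed with parameter $1/e$. In particular, no affine normalization of $\beta_p(\Delta_W)$ has a non-degenerate normal limit.
\end{enumerate}
\end{Th}

If the edge probabilities have a bound of product form, the condition no longer depends on $p$.

\begin{Th}[CLT under a product bound]\label{T:prod}
Suppose that
\[
\int_{\R^d}\varphi_1\big((0,a),(y,b)\big)\,\mathrm dy\leq w(a)w(b),\qquad a,b\in\A,
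\]
for a measurable $w:\A\to[0,\infty)$ with $\E[w(V)^2]<\infty$. Then $\beta_p(\Delta_W)$ satisfies the CLT for every $p$. The asymptotic variance is positive unless $\beta_p$ is trivial.
\end{Th}

For scale-free percolation we take $\A=[1,\infty)$ and $\Theta([t,\infty))=t^{-\theta}$, and we assume
\begin{equation}\label{E:sfp}
c_1\1\big\{\|x-x'\|^d\leq c_1ww'\big\}\leq\varphi_1\big((x,w),(x',w')\big)\leq\rho\Big(\frac{\|x-x'\|^d}{ww'}\Big)
\end{equation}
for some $c_1\in(0,1)$ and some non-increasing, integrable $\rho:[0,\infty)\to[0,1]$. Theorem~\ref{T:prod} applies if $\theta>2$. If $\theta<2$, the vertices in $W$ whose weights exceed a large multiple of $\sqrt{|W|}$ are pairwise adjacent with probability at least $c_1$. Hence the expected number of $p$-simplices of the clique complex is at least of order $|W|^{(p+1)(1-\theta/2)}$. The homology does not follow this growth.

\begin{Th}[Scale-free percolation]\label{T:sfp}
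Let $1<\theta<2$, and let $\Delta$ be the clique complex of a model satisfying \eqref{E:sfp}. For every $p$, the ratio $\beta_p(\Delta_W)/|W|$ converges in $L^1$ to a finite constant, which is positive unless $\beta_p$ is trivial.
\end{Th}

For the Boolean model, $\A$ is the space $\mathcal K^d$ of non-empty compact convex subsets of $\R^d$, and
\[
Z:=\bigcup_{(x,K)\in\Phi}(x+K),\qquad Z^W:=\bigcup_{(x,K)\in\Phi_W}(x+K).
\]
Put $\nu(A):=|A+B(0,1)|$ for bounded $A\subset\R^d$. The condition $\E[\nu(V)]<\infty$ says that every bounded set meets only finitely many grains. By Steiner's formula, $\E[\nu(V)^2]<\infty$ says that all intrinsic volumes of $V$ have second moments.

\begin{Th}[Boolean model with convex grains]\label{T:bool}
Assume $\E[\nu(V)]<\infty$ and $\E|V|>0$, and let $p\leq d-1$.
\begin{enumerate}
\item[(i)] $\beta_p(Z\cap W)/|W|$ converges in $L^2$ to a constant $\bar\beta_p\in(0,\infty)$.
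\item[(ii)] If $\E[\nu(V)^2]<\infty$, then $\beta_p(Z\cap W)$ and $\beta_p(Z^W)$ satisfy the CLT with the same positive asymptotic variance.
\item[(iii)] If $\E[\nu(V)^2]=\infty$, then $\V(\beta_0(Z\cap W))/|W|\to\infty$.
\end{enumerate}
\end{Th}

We say that the grains have \textit{bounded eccentricity} if $\diam(V)^d\leq C(1+|V|)$ almost surely for some constant $C$. Examples are random balls and, more generally, randomly scaled and rotated copies of a convex body.

\begin{Th}[All limit laws in the Boolean model]\label{T:class}
Assume that the grains have bounded eccentricity and that $0<\E|V|<\infty$. Let $p\leq d-1$, and let $W_n$ be a cube of volume $n/\gamma$. There are $A_n\in\R$ and $B_n>0$ such that $(\beta_p(Z\cap W_n)-A_n)/B_n$ has a non-degenerate limit law if and only if one of the following conditions holds.
\begin{enumerate}
\item[(a)] The function $t\mapsto\E[|V|^2\1\{|V|\leq t\}]$ is slowly varying at infinity.
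\item[(b)] The function $t\mapsto\P(|V|>t)$ is regularly varying at infinity with index $-\theta$, where $1\leq\theta<2$.
\end{enumerate}
The limit is normal in case (a) and $\theta$-stable in case (b). Moreover, suppose that $\E[|V|^2]=\infty$ and that $(\sum_{i\leq n}|V_i|-A_n')/B_n$ converges in distribution to a non-degenerate $Y$, where the $V_i$ are independent copies of $V$. Then, for suitable constants $A_{n,p}$,
\[
\Big(\frac{\beta_p(Z\cap W_n)-A_{n,p}}{B_n}\Big)_{0\leq p\leq d-1}\xrightarrow{d}-(\bar\beta_0,\dots,\bar\beta_{d-1})\,Y.
\]
\end{Th}

\section{Preliminaries}\label{S:pre}

The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on the window. We use the Mecke formula \cite[Theorem~4.4]{LP} throughout.

\subsection{Simplicial complexes and Betti numbers}

For a vertex $v$ of a finite complex $K$, let $K-v$ be the subcomplex induced by the other vertices. Let $\lk(v)$ be the link of $v$, and let $\ell(v)$ be one plus the number of its neighbors. For a function $f$ of finite complexes put
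\[
\Lambda_vf(K):=f(K)-f(K-v).
\]
Adding a single $j$-simplex to a complex either raises $\beta_j$ by one or lowers $\beta_{j-1}$ by one. Since $v$ lies in at most $\ell(v)^j$ simplices of dimension $j$,
\begin{equation}\label{E:crude}
|\Lambda_v\beta_p(K)|\leq\ell(v)^{p+1}.
\end{equation}
If $X$ and $L$ are two finite complexes, or two finite unions of compact convex sets, the Mayer--Vietoris sequence gives
\begin{equation}\label{E:MV}
\beta_p(X\cup L)-\beta_p(X)=\beta_p(L)-\beta_p(X\cap L)+k_p+k_{p-1}.
\end{equation}
Here $k_j$ is the dimension of the kernel of $H_j(X\cap L)\to H_j(X)\oplus H_j(L)$, and $k_{-1}=0$. Take $X=K-v$ and let $L$ be the closed star of $v$, so that $X\cap L=\lk(v)$. Writing $\tilde\beta_j$ for reduced Betti numbers, we obtain
\begin{equation}\label{E:link}
\Lambda_v\beta_0(K)\leq1,\qquad\Lambda_v\beta_p(K)\leq\tilde\beta_{p-1}(\lk(v))\quad(p\geq1).
\end{equation}

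\subsection{Difference operator and variance results}

For $v=(x,a)$ and a bounded Borel set $U\ni x$, let $\Delta_U^v$ be the complex on $\Phi_U\cup\{v\}$. All these complexes are restrictions of a single complex on $\Phi\cup\{v\}$. We abbreviate $\Lambda_v^U:=\Lambda_v\beta_p(\Delta_U^v)$. The next argument goes back to \cite{YSA}.

\begin{Lem}\label{L:stab}
Let $v=(x,a)$ with $\pi(a)<\infty$. There are almost surely finite random variables $R_v$ and $\Lambda_v^\infty$, whose laws do not depend on $x$, such that $\Lambda_v^U=\Lambda_v^\infty$ for all bounded Borel sets $U\supseteq B(x,R_v)$.
\end{Lem}

\begin{proof}
The link of $v$ in the infinite complex is almost surely finite. The kernels in \eqref{E:MV}, formed with $X=\Delta$, are therefore finite-dimensional. Each element of a basis is represented by a cycle that bounds a finite chain in $\Delta$. Let $R_v$ be the least integer such that the link and a choice of these chains lie in $\Delta_{B(x,R_v)}$. Then no term on the right of \eqref{E:MV} depends on $U\supseteq B(x,R_v)$.
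\end{proof}

Give the points of $\Phi$ independent birth times, uniform on $[0,1]$. Let $\Delta^v_{W,t}$ be the subcomplex of $\Delta_W^v$ induced by $v$ and the vertices born before time $t$.

\begin{Lem}[{\cite[Lemmas~4.1 and~4.2]{Pabst}}]\label{L:var}
If $\E[f(\Delta_W)^2]<\infty$, then
\[
\int_0^1\!\int_{W\times\A}\E\Big[\E\big[\Lambda_vf(\Delta_W^v)\mid\Delta_{W,t}^v\big]^2\Big]\,\mu(\mathrm dv)\,\mathrm dt\leq\V\big(f(\Delta_W)\big)\leq\int_{W\times\A}\E\big[(\Lambda_vf(\Delta_W^v))^2\big]\,\mu(\mathrm dv).
\]
\end{Lem}

In \cite{Pabst}, the first relation is an equality with a conditioning that determines $\Delta^v_{W,t}$. The form above follows by Jensen's inequality. The second relation is the Poincar\'e inequality. A standard truncation turns it into a bound that needs no moments. We write $\med F$ for a median of $F$.

\begin{Lem}\label{L:weak}
For $F=f(\Delta_W)$ and $s>0$,
\[
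\P(|F-\med F|\geq s)\leq4\int_{W\times\A}\E\min\big\{1,s^{-2}(\Lambda_vf(\Delta_W^v))^2\big\}\,\mu(\mathrm dv).
\]
The same bound holds for any real-valued measurable function $F$ of $\Phi$, with $D_vF:=F(\Phi\cup\{v\})-F(\Phi)$ in place of $\Lambda_vf$ and the integral taken over $\R^d\times\A$.
\end{Lem}

\begin{proof}
Put $G:=\min\{1,(F-\med F)_+/s\}$. Then
\[
\V(G)\geq\P(G=0)\,\P(G=1)\geq\tfrac12\P(F\geq\med F+s).
\]
Apply the Poincar\'e inequality to $G$, and repeat the argument for $-F$. For the second statement use the Poincar\'e inequality for Poisson functionals, $\V(G)\leq\int\E[(D_vG)^2]\,\mu(\mathrm dv)$, from \cite[Theorem~18.7]{LP}.
\end{proof}

\section{Proof of the limit theorems and auxiliary results}\label{S:proof}

The bound \eqref{E:crude} has the right order for a single vertex. It cannot be attained by many vertices at once, since the rank of the boundary map $\partial_{p+1}$ is limited by the number of $p$-simplices. The following inequality exploits this on every scale of degrees.

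\begin{Prop}\label{P:ineq}
Let $m>\max\{1,p\}$, $m':=m/(m-1)$ and $q:=1/\chi_p(m)$. There is $C=C(p,m)$ such that for every finite simplicial complex $K$ and every $I\in\N_0$,
\[
\sum_{v:\,\ell(v)\geq2^I}|\Lambda_v\beta_p(K)|^q\leq C\sum_{v:\,\ell(v)\geq2^{I/m'}}\ell(v)^m.
\]
\end{Prop}

\begin{proof}
If $p=0$, then $q=m$ and the claim follows from \eqref{E:crude}. Let $p\geq1$. We have $q=mm'/(p+m')$ and $mm'=m+m'$. Therefore
\begin{equation}\label{E:exp}
1<q<m,\qquad pq=m'(m-q),\qquad m-pq=m'(q-1).
\end{equation}
Let $U_i$ be the set of vertices with $2^i\leq\ell(v)<2^{i+1}$, and put
\[
s_i:=2^{im}\,\#U_i,\qquad t_j:=\sum_{i\geq j}2^{-(i-j)(m-p)}s_i.
\]
Since $m>p$, we have $\sum_{j\geq J}t_j\leq C\sum_{i\geq J}s_i$ for every $J$.

Let $S_j$ be the set of $(p+1)$-simplices that have a vertex in $U_j$ and none in $U_0\cup\dots\cup U_{j-1}$. Choose $T_j\subseteq S_j$ such that the boundaries of the simplices in $T_j$ form a basis of the span of $\{\partial\sigma:\sigma\in S_j\}$. These boundaries only involve $p$-simplices with vertices in $\bigcup_{i\geq j}U_i$. Hence
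\begin{equation}\label{E:basis}
\#T_j\leq\sum_{i\geq j}2^{(i+1)p}\,\#U_i=2^p\,2^{-j(m-p)}t_j.
\end{equation}
Let $n_j(v)$ be the number of simplices in $T_j$ that contain $v$. The boundaries of $\bigcup_jT_j$ span the image of $\partial_{p+1}$. Deleting $v$ therefore lowers the rank of $\partial_{p+1}$ by at most $\sum_jn_j(v)$. It lowers the dimension of the kernel of $\partial_p$ by at most $\ell(v)^p$. As $pq<m$, this gives
\begin{equation}\label{E:split}
|\Lambda_v\beta_p(K)|^q\leq\ell(v)^m+\Big(\sum_jn_j(v)\Big)^q.
\end{equation}

For $v\in U_i$ we have $n_j(v)\leq C2^{i+jp}$. Indeed, $n_j(v)=0$ for $j>i$, and $n_i(v)\leq\ell(v)^{p+1}$. For $j<i$, a simplex counted by $n_j(v)$ is determined by a neighbor $u\in U_j$ of $v$ and by $p$ further neighbors of $u$. We use this bound in two ways. By \eqref{E:exp},
\[
\sum_{v\in U_i}n_j(v)^q\leq C2^{q(i+jp)}\,\#U_i=C\,2^{-(m-q)(i-m'j)}s_i.
\]
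Using also $\sum_vn_j(v)=(p+2)\,\#T_j$ and \eqref{E:basis},
\[
\sum_{v\in U_i}n_j(v)^q\leq C2^{(q-1)(i+jp)}\,\#T_j\leq C\,2^{-(q-1)(m'j-i)}t_j.
\]
Let $\eta:=\frac12\min\{m-q,q-1\}>0$. H\"older's inequality yields
\[
\Big(\sum_jn_j(v)\Big)^q\leq C\sum_j2^{\eta|i-m'j|}\,n_j(v)^q.
\]
Applying the first estimate for $m'j\leq i$ and the second for $m'j>i$, we obtain
\[
\sum_{i\geq I}\sum_{v\in U_i}\Big(\sum_jn_j(v)\Big)^q\leq C\sum_{i\geq I}s_i\sum_{j\leq i/m'}2^{-\eta(i-m'j)}+C\sum_{j>I/m'}t_j\sum_{i<m'j}2^{-\eta(m'j-i)}\leq C\sum_{i\geq I/m'}s_i.
\]
Together with \eqref{E:split}, this proves the claim.
\end{proof}

The proposition controls the difference operator only on average over the window. This is enough for our purposes. Define
\[
u_q(t):=\sup_W\frac1{|W|}\int_{W\times\A}\E\big[|\Lambda_v^W|^q\,\1\{|\Lambda_v^W|>t\}\big]\,\mu(\mathrm dv).
\]

\begin{Prop}\label{P:ui}
Let $1<q\leq2$ and suppose that $u_q(t)\to0$ as $t\to\infty$. If $q<2$, then $\E|\beta_p(\Delta_W)-\E\beta_p(\Delta_W)|^q=o(|W|)$. If $q=2$, then $\beta_p(\Delta_W)$ satisfies the CLT.
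\end{Prop}

\begin{proof}
Write $F:=\beta_p(\Delta_W)$, and first let $q<2$. We have
\[
\E|F-\med F|^q\leq|W|^{q/2}+\int_{\sqrt{|W|}}^\infty qs^{q-1}\,\P(|F-\med F|\geq s)\,\mathrm ds.
\]
Insert Lemma~\ref{L:weak} and split according to whether $|\Lambda_v^W|\leq t$. Since
\[
\int_0^\infty qs^{q-1}\min\{1,z^2/s^2\}\,\mathrm ds=\frac{2|z|^q}{2-q},
\]
we get $\E|F-\med F|^q\leq C(1+t^2)|W|^{q/2}+Cu_q(t)|W|$. The claim follows because $t$ is arbitrary and $\|F-\E F\|_q\leq2\|F-\med F\|_q$.

Now let $q=2$. For $l\in\N$, let $F_l$ be the sum of $\beta_p(\Delta_G)$ over all cubes $G=lz+[0,l]^d$, $z\in\Z^d$, contained in $W$. The summands are i.i.d. They are square integrable because $\beta_p(\Delta_G)\leq2^{\#\Phi_G}$. So $F_l$ satisfies the CLT for each $l$. By the approximation lemma \cite[Lemma~2.2]{Trinh}, the same is true of $F$ provided that
\begin{equation}\label{E:approx}
\lim_{l\to\infty}\limsup_{|W|\to\infty}\frac{\V(F-F_l)}{|W|}=0.
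\end{equation}
Let $v=(x,a)$. If $x$ lies in one of the cubes $G$, the difference operator of $F-F_l$ at $v$ is $\Lambda_v^W-\Lambda_v^G$. This vanishes if $B(x,R_v)\subseteq G$. In any case,
\[
(\Lambda_v^W-\Lambda_v^G)^2\leq4t^2+2(\Lambda_v^W)^2\1\{|\Lambda_v^W|>t\}+2(\Lambda_v^G)^2\1\{|\Lambda_v^G|>t\}.
\]
The remaining $x\in W$ form a set of volume $o(|W|)$, and there the same bound holds with $\Lambda_v^G$ replaced by $0$. Let $\eps_l$ be the probability that $B(x,R_{(x,V)})\not\subseteq[0,l]^d$, where $x$ is uniform in $[0,l]^d$. Then $\eps_l\to0$ by Lemma~\ref{L:stab}. The Poincar\'e inequality bounds the upper limit in \eqref{E:approx} by $4\gamma t^2\eps_l+4u_2(t)$. Let $l\to\infty$ and then $t\to\infty$.
\end{proof}

We prove the law of large numbers for relative homology, since this form is needed in Section~\ref{S:sfp}.

\begin{Lem}\label{L:lln}
Let $\A'\subseteq\A$ be measurable with $\E[\pi(V)^p\1\{V\notin\A'\}]<\infty$. Let $\Delta_W'$ be the subcomplex of $\Delta_W$ induced by the vertices with marks in $\A'$. Then $\beta_p(\Delta_W,\Delta_W')/|W|$ converges in $L^1$ to a finite constant.
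\end{Lem}

\begin{proof}
Let $g(W)$ be the dimension of either the space of $p$-cycles or the space of $p$-boundaries of the relative chain complex. It suffices to prove the claim for $g$. The relative $p$-chains have a basis consisting of the $p$-simplices with at least one mark outside $\A'$. By the Mecke formula, $g^*:=\sup_W\E[g(W)]/|W|$ is therefore finite.

Choose a cube $G$ with $\E[g(G)]/|G|\geq g^*-\eps$. Pack $W$, up to volume $o(|W|)$, with non-overlapping translates $G_i$ of $G$. The direct sum of their relative chain complexes is a subcomplex of that of $W$, so $g(W)\geq\sum_ig(G_i)$. The summands are i.i.d., and hence $|W|^{-1}\sum_ig(G_i)\to\E[g(G)]/|G|$ in $L^1$. The non-negative difference $g(W)-\sum_ig(G_i)$ has mean at most $(\eps+o(1))|W|$. Thus $g(W)/|W|\to g^*$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) is Lemma~\ref{L:lln} with $\A'=\emptyset$. For (ii) and (iii), let $\max\{1,p\}<m\leq m_p$ and $q=1/\chi_p(m)\in(1,2]$. Let $N-1$ be Poisson distributed with random parameter $\pi(V)$. Then $\E[N^m]\leq C\,\E[(1+\pi(V))^m]<\infty$. By \eqref{E:crude}, a vertex with $|\Lambda_v\beta_p|>2^{I(p+1)}$ satisfies $\ell(v)\geq2^I$. Apply Proposition~\ref{P:ineq} to $\Delta_W$, bound the degrees on the right by those in $\Delta$, and use the Mecke formula on both sides. This gives
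\[
u_q\big(2^{I(p+1)}\big)\leq C\,\E\big[N^m\1\{N\geq2^{I/m'}\}\big]\to0\qquad\text{as }I\to\infty.
\]
Now Proposition~\ref{P:ui} yields (ii) and (iii). If $\beta_p$ is trivial, both limiting constants vanish. The converse is Proposition~\ref{P:pos} below.
\end{proof}

\section{On the positivity of the limits}\label{S:pos}

The next result replaces the sufficient conditions of \cite[Corollary~2.4]{Pabst} by a necessary and sufficient one. As in that paper, we use finite components and birth times close to $1$.

\begin{Prop}\label{P:pos}
Suppose that $\beta_p$ is not trivial. Then $\liminf\E[\beta_p(\Delta_W)]/|W|>0$. If moreover $u_2(t)\to0$, then $\liminf\V(\beta_p(\Delta_W))/|W|>0$.
\end{Prop}

\begin{proof}
Let $k$ be minimal such that, with positive probability, some $k$ points of $\Phi$ induce a subcomplex $K$ with $\beta_p(K)>0$. Almost surely, every such $K$ is connected and satisfies $\beta_p(K-v)=0$ for all its vertices $v$. Given $k$ additional points with marks $a_1,\dots,a_k$, the probability that none of them has a neighbor in $\Phi$ is at least $\exp(-\sum_i\pi(a_i))$. By the Mecke formula and stationarity, such complexes $K$ occur as components of $\Delta$ with positive intensity. This proves the first claim. It also shows that
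\[
\kappa:=\P\big(\Lambda^\infty_{(0,V)}\neq0\big)>0.
\]

Now let $v=(x,V)$ be random, with $x$ uniform in $W$. The assumption on $u_2$ gives $\E[(\Lambda_v^W)^2]\leq C$. Fix $r>0$, and let $Y_t$ be the sign of $\Lambda_v\beta_p(\Delta^v_{W\cap B(x,r),t})$. This is a function of $v$ and $\Delta^v_{W,t}$ with $|Y_t|\leq1$. Lemma~\ref{L:var} and the Cauchy--Schwarz inequality give
\[
\frac{\V(\beta_p(\Delta_W))}{|W|}\geq\gamma\int_0^1\big(\E[Y_t\Lambda_v^W]\big)^2\,\mathrm dt.
\]
Let $E_t$ be the event that $R_v\leq r$, that $B(x,r)\subseteq W$, and that no point of $\Phi_{B(x,r)}$ is born after time $t$. On $E_t$ we have $Y_t\Lambda_v^W=|\Lambda_v^\infty|$, which is an integer. Therefore
\[
\E[Y_t\Lambda_v^W]\geq\kappa-\P(E_t^c)-C\,\P(E_t^c)^{1/2},
\]
where $\P(E_t^c)\leq\P(R_v>r)+\gamma(1-t)|B(0,r)|+o(1)$. Choose first $r$ large and then $t_0<1$ close to $1$. For large $W$ and all $t\geq t_0$ we get $\E[Y_t\Lambda_v^W]\geq\kappa/2$. Hence the lower limit of the normalized variance is at least $\gamma(1-t_0)\kappa^2/4$.
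\end{proof}

\section{On the optimality of the moment conditions}\label{S:opt}

Our examples consist of independent levels $k\in\N$ with no edges between different levels. Thus $\beta_p$ is the sum of the contributions $\beta_p^{(k)}$ of the levels. Level $k$ has parameters $g_k\in\N$ and $h_k,n_k\geq1$, and it has two kinds of vertices.
\begin{itemize}
\item \textit{Ordinary vertices} have a group in $\{1,\dots,g_k\}$ and a color in $\{0,\dots,p\}$. Each combination occurs with intensity $h_k/n_k$.
\item \textit{Hubs} occur with intensity $1/n_k$.
\end{itemize}
If the intensities are summable over $k$, they define $\gamma$ and a distribution $\Theta$ on a countable mark space. Two vertices of level $k$ can only be adjacent if their distance in the maximum norm is at most $n_k^{1/d}$. In that case they are adjacent exactly when at least one is a hub, or when they have the same group and different colors. We take the clique complex.

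Consider level $k$ in the cube $W_k:=[0,n_k^{1/d}]^d$. If a hub is present, the complex is a cone and $\beta_p^{(k)}=\1\{p=0\}$. Otherwise it is a disjoint union over the groups, and each group spans the join of its $p+1$ color classes. The sizes $N_0,\dots,N_p$ of these classes are independent Poisson variables with mean $h_k$. The $p$-th Betti number of the join is $\prod_i(N_i-1)_+$ for $p\geq1$, and it is $N_0$ for $p=0$.

\begin{proof}[Proof of Theorem~\ref{T:opt}]
(i) Omit the hubs and take $g_k=1$, $h_k=2^k$ and $n_k=h_k^{p+1}$. The intensities are summable, and $\E[\pi(V)^m]\leq C\sum_kh_k^{m-p}<\infty$. There are no $(p+1)$-simplices, so $\beta_p^{(k)}$ is the dimension of a cycle space and is superadditive in the window. Its mean in $W_k$ is at least $(h_k-1)^{p+1}\geq2^{-p-1}|W_k|$. Pack $W$ with translates of $W_k$. With probability tending to one, each fixed level then contributes at least $2^{-p-2}|W|$, which proves (i).

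(ii) Write $\chi=\chi_p(m)>1/2$, and put
\[
h_k:=g_k^{m-1},\qquad n_k:=2^kg_k^{m^2},\qquad y_k:=g_kh_k^{p+1}=g_k^{m^2\chi}=2^{-k\chi}n_k^\chi.
\]
The intensities are summable. An ordinary vertex has expected degree at most $Ch_k$, and a hub has expected degree at most $Cg_kh_k$. Hence
\[
\gamma\,\E[\pi(V)^m]\leq C\sum_k\frac{g_kh_k\cdot h_k^m+(g_kh_k)^m}{n_k}=2C\sum_k2^{-k}<\infty.
\]
Choose $g_1<g_2<\dots$ recursively, so large that
\begin{enumerate}
\item[(a)] $\eps(n_k)\leq2^{-k\chi}$;
\item[(b)] the total contribution of the levels below $k$ in $W_k$ has variance at most $y_k^2/k$;
\item[(c)] for $k\geq2$, the expected number of vertices of level $k$ in $W_{k-1}$ is at most $2^{-k}$.
\end{enumerate}
For (b), note that the levels below $k$ have bounded expected degrees. By \eqref{E:crude} and Lemma~\ref{L:var}, the variance is at most $n_k$ times a constant that does not depend on $g_k$, while $y_k^2/n_k\to\infty$ as $g_k\to\infty$. Condition (c) can be met because the intensity of level $k$ is at most $Cg_k^{m-m^2}$.

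Let $\xi_k$ be the indicator that $W_k$ contains no hub of level $k$. Then $\P(\xi_k=1)=1/e$. Since $h_k\to\infty$, the description above shows that $\beta_p^{(k)}(\Delta_{W_k})/y_k-\xi_k\to0$ in $L^1$. By (b), the centered contribution of the lower levels, divided by $y_k$, tends to $0$ in $L^2$. By (c), the number $N$ of vertices of higher levels in $W_k$ is Poisson distributed with mean at most $2^{-k}$. These vertices contribute at most $2^N-1$, which tends to $0$ in $L^1$. This proves the convergence, and (a) gives the lower bound on $y_k$. The last assertion follows from the convergence of types theorem.
\end{proof}

\section{Application to scale-free percolation}\label{S:sfp}

Both proofs in this section assign each simplex to a vertex of smallest weight.

\begin{proof}[Proof of Theorem~\ref{T:prod}]
Call $w(a)$ the weight of a vertex $y=(x,a)$. Let $N^+(y)$ be the number of neighbors of $y$ in $\Phi$ whose weight is at least $w(a)$. For a fixed added vertex $y$, this number is Poisson distributed with mean at most
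\[
\gamma\,w(a)\,\E\big[w(V)\1\{w(V)\geq w(a)\}\big]\leq\gamma\,\E[w(V)^2].
\]
We count the simplices in the link of $v$ by their lightest vertex. For every $W$ this gives
\[
|\Lambda_v^W|\leq M_v:=1+\sum_{y\in\Phi:\,y\sim v}2^{N^+(y)},
\]
where $\sim$ denotes adjacency. Expand $M_v^2$ and apply the Mecke formula with one and with two points. Given the vertices, the edges at $v$ are independent of the numbers $N^+(y)$, and a second added point raises $N^+(y)$ by at most one. With the Cauchy--Schwarz inequality we obtain
\[
\E[M_{(x,a)}^2]\leq C(1+\pi(a))^2\leq C(1+w(a))^2.
\]
So $M:=M_{(0,V)}$ is square integrable, and $u_2(t)\leq\gamma\,\E[M^2\1\{M>t\}]\to0$. Now apply Propositions~\ref{P:ui} and~\ref{P:pos}.
\end{proof}

For $\theta<2$, a heavy vertex has many heavier neighbors, and counting simplices is of no use. We show that these neighbors span a complex with little homology. We need a weak form of a criterion of Meshulam \cite{Meshulam}.

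\begin{Lem}\label{L:cone}
Let $j\in\N_0$. If every set of at most $2^{j+2}$ vertices of a clique complex has a common neighbor, then $\tilde\beta_j=0$.
\end{Lem}

\begin{proof}
We work in the augmented chain complex. By induction on $\dim\sigma\in\{-1,\dots,j\}$ we choose vertices $a(\sigma)$ and chains $h\sigma$, supported on $\sigma\cup\{a(\tau):\tau\subseteq\sigma\}$, with $\partial h\sigma=\sigma-h\partial\sigma$. By the induction hypothesis, $\sigma-h\partial\sigma$ is a cycle on at most $j+1+2^{j+1}\leq2^{j+2}$ vertices. Let $a(\sigma)$ be a common neighbor of these vertices, and let $h\sigma$ be the cone over this cycle with apex $a(\sigma)$. Then every $j$-cycle $z$ equals $\partial hz$.
\end{proof}

\begin{Lem}\label{L:uplink}
In the setting of Theorem~\ref{T:sfp}, let $y=(x,w)$ be an added vertex with $x\in W$. Let $L$ be the clique complex on the neighbors of $y$ in $\Phi_W$ with weight greater than $w$. For each $j\in\N_0$ we have $\E[\tilde\beta_j(L)]\leq Cw$, where $C$ does not depend on $y$ or $W$.
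\end{Lem}

\begin{proof}
By \eqref{E:sfp} and the bound $\rho(t)\leq C/t$,
\begin{equation}\label{E:two}
\int\varphi_1\big((x',u),(x'',s)\big)\,\mathrm dx''\leq Cus,\qquad\varphi_1\big((x',u),(x'',s)\big)\leq\frac{Cus}{\|x'-x''\|^d}.
\end{equation}
In particular, the neighbors of $y$ with weight above $H\geq1$ form a Poisson process of total mass at most $CwH^{1-\theta}$. The expected number of vertices of $L$ is thus at most $Cw^{2-\theta}$.

Fix $0<\eps\leq2-\theta$ with $2-\theta+j\eps\leq1$, and put $c_0:=2^{-d}c_1$. Define $H_0$, $H_1$ and $H$ by
\[
wH_0^{1-\theta}=w^\eps,\qquad c_0wH_1=\diam(W)^d,\qquad H:=\max\{w,\min\{H_0,H_1\}\}.
\]
Then $w\leq H\leq H_0$. Call a vertex $(x',u)$ of $L$ \textit{near} if $\|x'-x\|^d\leq c_0Hu$, and \textit{far} otherwise. Call it an \textit{apex} if $u\geq H$ and $\|x'-x\|^d\leq c_0wu$. Every apex is near. Let $L'$ be the subcomplex induced by the near vertices. Then $\tilde\beta_j(L)$ is at most $\tilde\beta_j(L')$ plus the number of $j$-simplices of $L$ with a far vertex.

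\textit{Near vertices.} Let $N$ be the number of near vertices and $M$ the number of apexes. Both are Poisson distributed. A near vertex $(x',u)$ and an apex $(x'',s)$ satisfy
\[
\|x'-x''\|^d\leq2^dc_0\max\{Hu,ws\}\leq c_1us.
\]
Given the vertices of $L$, such pairs are therefore adjacent independently with probability at least $c_1$. With $r:=2^{j+2}$, Lemma~\ref{L:cone} and a union bound give
\[
\E[\tilde\beta_j(L')]\leq\E\big[(N+1)^{j+1+r}(1-c_1^r)^{M-r}\big].
\]
If $H_1\leq w$, every vertex of $L$ is an apex. Then $M=N$, and the right-hand side is bounded. Otherwise $H\leq H_1$, so the ball around $x$ of radius $(c_0wH)^{1/d}\leq\diam(W)$ meets $W$ in a set of volume at least $cwH$. Every vertex there with weight above $H$ is an apex with probability at least $c_1$. Hence $\E M\geq cwH^{1-\theta}\geq cw^\eps$. By the Cauchy--Schwarz inequality, $\E[\tilde\beta_j(L')]\leq Cw^C\exp(-cw^\eps)\leq C$.

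\textit{Far vertices.} These exist only if $H<H_1$, and then $H=H_0$. Let $z=(x',u)$ be far. We bound the mean of the Poisson number of common neighbors of $y$ and $z$. Those with weight above $H$ contribute at most $CwH^{1-\theta}$. Every position is at distance at least $\|x-x'\|/2$ from $x$ or from $x'$. Applying the second bound in \eqref{E:two} to the longer edge and the first to the other one, we get
\[
\int\varphi_1\big(y,(x'',s)\big)\,\varphi_1\big(z,(x'',s)\big)\,\mathrm dx''\leq\frac{Cwus^2}{\|x-x'\|^d}\leq\frac{Cws^2}{H}.
\]
Since $\int_1^Hs^2\,\Theta(\mathrm ds)\leq CH^{2-\theta}$, the total mean is at most $CwH^{1-\theta}=Cw^\eps$. By the Mecke formula, the expected number of $j$-simplices of $L$ with a far vertex is at most $Cw^{2-\theta}w^{j\eps}\leq Cw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sfp}]
Fix $s>1$, and let $\Delta_W'$ be the subcomplex induced by the vertices of weight at least $s$. Build it by inserting these vertices in order of decreasing weight. When a vertex is inserted, its link is the complex $L$ of Lemma~\ref{L:uplink}. By \eqref{E:link} and the Mecke formula,
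\[
\E[\beta_j(\Delta_W')]\leq C|W|\,\E[V\1\{V\geq s\}]\leq Cs^{1-\theta}|W|,\qquad j\leq p.
\]
With $\beta_{-1}:=0$, the long exact sequence of the pair gives
\[
\E\big|\beta_p(\Delta_W)-\beta_p(\Delta_W,\Delta_W')\big|\leq\E\big[\beta_p(\Delta_W')+\beta_{p-1}(\Delta_W')\big]\leq Cs^{1-\theta}|W|.
\]
Since $\pi$ is bounded on $[1,s)$, Lemma~\ref{L:lln} shows that $\beta_p(\Delta_W,\Delta_W')/|W|$ converges in $L^1$ to a finite constant. By the last display, these constants form a Cauchy family as $s\to\infty$, and $\beta_p(\Delta_W)/|W|$ converges in $L^1$ to their limit. Positivity follows from Proposition~\ref{P:pos}.
\end{proof}

\section{Application to the Boolean model}\label{S:bool}

Throughout this section, $\E[\nu(V)]<\infty$, $\E|V|>0$ and $p\leq d-1$. Let $\varphi_j$ be the indicator that $j+1$ grains have a common point, and let $\alpha=p+1$. By the nerve theorem, a finite union of compact convex sets is homotopy equivalent to the nerve of these sets. Hence $\beta_p(Z^W)=\beta_p(\Delta_W)$, as in \cite{Pabst}.

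\subsection{The effect of a single grain}

By a \textit{cell} we mean a cube $Q=z+[0,1]^d$ with $z\in\Z^d$. The number $N_Q$ of grains that meet $Q$ is Poisson distributed with finite mean, so $M_Q:=2^{3^d(N_Q+1)}$ has all moments. For a bounded set $A$, let $M(A)$ be the sum of $M_Q$ over the cells that meet $A$. Then
\begin{equation}\label{E:M}
\|M(A)\|_3\leq C\nu(A).
\end{equation}

Let $Y$ be a finite union of compact convex sets, at most $N_Q+1$ of which meet any given cell $Q$. Let $\mathcal E$ be a finite set of cells, and let $U$ be the union of all other cells. Then
\begin{equation}\label{E:cut}
|\beta_p(Y)-\beta_p(Y\cap U)|\leq\sum_{Q\in\mathcal E}M_Q.
\end{equation}
To see this, intersect each of the convex sets with each cell and form the nerve of the non-empty pieces. Passing to $Y\cap U$ deletes the simplices that contain a piece from some $Q\in\mathcal E$. All pieces of such a simplex meet $Q$, and at most $3^d(N_Q+1)$ pieces do so. Hence at most $M_Q$ simplices are deleted on account of $Q$.

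\begin{Lem}\label{L:grain}
Let $X$ be $Z\cap W$ or $Z^W$, and let $L\in\mathcal K^d$. Then $\beta_p(X\cap L)\leq M(L)$ and
\[
|\beta_p(X\cup L)-\beta_p(X)+\beta_p(X\cap L)|\leq5M(\partial L).
\]
In particular, $\|\beta_p(X\cup L)-\beta_p(X)\|_3\leq C\nu(L)$.
\end{Lem}

\begin{proof}
The first bound is \eqref{E:cut}, with $\mathcal E$ the set of cells that meet $L$. For the second, let $\mathcal E$ be the set of cells that meet $\partial L$. Then $U$ is the disjoint union of a closed set $U_1\subseteq L$ and a closed set $U_2$ that misses $L$. The intersections of $X\cup L$, $X\cap L$, $X$ and $L$ with $U$ are, respectively,
\[
U_1\sqcup(X\cap U_2),\qquad X\cap U_1,\qquad(X\cap U_1)\sqcup(X\cap U_2),\qquad U_1.
\]
The Betti numbers of the first two sets have the same sum as those of the last two. Apply \eqref{E:cut} four times and use $\beta_p(L)\leq1\leq M(\partial L)$. The last claim follows from \eqref{E:M}.
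\end{proof}

\begin{Lem}\label{L:density}
There is $\bar\beta_p\in(0,\infty)$ such that $\beta_p(Z\cap L)/|L|\to\bar\beta_p$ in $L^2$ as the inradius of $L\in\mathcal K^d$ tends to infinity. Moreover, $\beta_p$ is not trivial.
\end{Lem}

\begin{proof}
For fixed $r$, convexity gives $|\partial L+B(0,r)|=o(|L|)$ as the inradius tends to infinity. Fix an integer $l\geq2$ and consider the disjoint cubes $G_z:=lz+[0,l-1]^d$, $z\in\Z^d$. Of these, $(1+o(1))|L|/l^d$ lie in $L$. Let $\mathcal E$ be the set of cells that meet $L$ and are not contained in any $G_z\subseteq L$. It has at most $(d/l+o(1))|L|$ elements, so \eqref{E:cut} gives
\[
\Big\|\beta_p(Z\cap L)-\sum_{G_z\subseteq L}\beta_p(Z\cap G_z)\Big\|_2\leq\big(C/l+o(1)\big)|L|.
\]
The Boolean model is mixing \cite[Theorem~9.3.5]{SW}. Hence the covariances of the stationary family $(\beta_p(Z\cap G_z))_z$ tend to zero with the distance. The sum, divided by $|L|$, therefore converges in $L^2$ to $l^{-d}\E[\beta_p(Z\cap G_0)]$. Letting $l\to\infty$ proves convergence to a finite constant.

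For positivity, choose $r>0$ and a ball $B'$ such that $\P(B'\subseteq V\subseteq B(0,r))>0$. Call a grain $x+K$ small if $B'\subseteq K\subseteq B(0,r)$. Let $S\subset\R^d$ be a round $p$-sphere of radius $3r$, or a point if $p=0$. The set $S':=S+B(0,2r)$ retracts onto $S$. With positive probability, the small grains that meet $S$ cover it, and no other grain meets $S'$. Then $Z$ has a component that contains $S$ and is contained in $S'$. This component retracts onto $S$, so its $p$-th Betti number is positive. Thus $\beta_p$ is not trivial. Packing $L$ with disjoint translates of $S'$ shows that $\bar\beta_p>0$.
\end{proof}

The two lemmas and \eqref{E:M} show that, to first order, a large grain simply erases the homology that it covers. Precisely,
\begin{equation}\label{E:hub}
\big\|D_{(x,K)}\beta_p(Z\cap W)+\bar\beta_p|K|\big\|_2=o(|K|)
\end{equation}
as the inradius of $K$ tends to infinity, uniformly in $x$ and $W$ with $x+K\subseteq W$.

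\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem~\ref{T:bool}]
Part (i) is contained in Lemma~\ref{L:density}.

(ii) Let $B=B(0,1)$ and $K,L\in\mathcal K^d$. By Fubini's theorem,
\begin{equation}\label{E:fub}
\int\nu\big((x+K)\cap L\big)\,\mathrm dx\leq\int|(x+K+B)\cap(L+B)|\,\mathrm dx=\nu(K)\nu(L).
\end{equation}
The first integrand is at least $|B|$ when $x+K$ meets $L$. So Theorem~\ref{T:prod} applies with $w=|B|^{-1/2}\nu$, and $\beta_p(Z^W)$ satisfies the CLT with positive variance. It remains to show that $F:=\beta_p(Z\cap W)-\beta_p(Z^W)$ has variance $o(|W|)$. The Poincar\'e inequality gives
\[
\frac{\V(F)}{|W|}\leq\gamma\,\E[I_W(V)],\qquad I_W(K):=\frac1{|W|}\int\E\big[(D_{(x,K)}F)^2\big]\,\mathrm dx.
\]
By Lemma~\ref{L:grain},
\[
\|D_{(x,K)}F\|_3\leq C\nu\big((x+K)\cap W\big)+C\nu(K)\1\{x\in W\}.
\]
With \eqref{E:fub} this yields $I_W(K)\leq C\nu(K)^2$ for $|W|\geq1$. By dominated convergence, it suffices to show that $I_W(K)\to0$ for fixed $K$.

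Apply the argument of Lemma~\ref{L:stab} to \eqref{E:MV} with $L=x+K$. It shows that $\beta_p(X\cup L)-\beta_p(X)$ takes the same value for all finite unions $X\subseteq Z$ of compact convex sets that contain the part of $Z$ in a sufficiently large ball around $x$. Only finitely many grains meet this ball. Hence there is an almost surely finite $R$, whose law does not depend on $x$, such that $D_{(x,K)}F=0$ if $B(x,R)\subseteq W$. For $x\in W$, H\"older's inequality gives
\[
\E\big[(D_{(x,K)}F)^2\big]\leq C\nu(K)^2\,\P\big(B(x,R)\not\subseteq W\big)^{1/3}.
\]
The average of this bound over $W$ tends to zero. The points $x\notin W$ for which $x+K$ meets $W$ form a set of volume $o(|W|)$. Thus $I_W(K)\to0$.

(iii) If $x+K\subseteq W$, then $1-D_{(x,K)}\beta_0(Z\cap W)$ is the number of components of $Z\cap W$ that meet $x+K$. This is at least the number of isolated grains that meet $x+K$, which has mean
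\[
\gamma\int|K+(-L)|\,e^{-\pi(L)}\,\Theta(\mathrm dL)\geq c\nu(K).
\]
The inequality holds because $V$ contains a fixed ball with positive probability. The first term of the Fock space representation \cite[Theorem~18.6]{LP} gives $\V(G)\geq\int(\E D_vG)^2\,\mu(\mathrm dv)$ for square integrable $G$. By Fatou's lemma,
\[
\liminf\frac{\V(\beta_0(Z\cap W))}{|W|}\geq\gamma\,\E\big[(c\nu(V)-1)_+^2\big]=\infty.\qedhere
\]
\end{proof}

\subsection{Classification of the limit laws}

Assume now the setting of Theorem~\ref{T:class}. Recentering the grains does not change the law of $Z$, so we may assume that $0\in V$. Put $w(K):=1+|K|$. For $\Theta$-almost all $K$ we have $\diam(K)^d\leq Cw(K)$, and hence $\nu(K)\leq Cw(K)$. The volume of a convex body is at most its inradius times its surface area. So the inradius of $K$ tends to infinity with $w(K)$, and \eqref{E:hub} holds as $w(K)\to\infty$. Define
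\[
X_n:=\beta_p(Z\cap W_n),\qquad S_n:=\sum_{(x,K)\in\Phi_{W_n}}|K|,\qquad T_n:=X_n+\bar\beta_pS_n.
\]

\begin{Prop}\label{P:lin}
Let $\E[|V|^2]=\infty$. Suppose that $(X_n-A_n)/B_n$ or $(S_n-A_n)/B_n$ is tight for some $A_n\in\R$ and $B_n>0$. Then $\sqrt n=o(B_n)$, and $(T_n-\med T_n)/B_n\to0$ in probability.
\end{Prop}

\begin{proof}
We abbreviate both $w(K)$ and $w(V)$ by $w$, and put
\[
\psi_n(s):=n\,\E\min\{1,w^2/s^2\}.
\]
For $\lambda\geq1$,
\begin{equation}\label{E:psi}
\psi_n(s)\leq\lambda^2\psi_n(\lambda s),\qquad\psi_n(\lambda^2s)\leq\lambda^{-2}\psi_n(s)+n\P(w>\lambda s).
\end{equation}
If $\psi_n(s_n)$ is bounded, then $s_n\to\infty$. Since $\E\min\{s_n^2,w^2\}\to\infty$, it also follows that $n/s_n^2\to0$.

The points $x$ for which $x+K$ meets $\partial W_n$ form a set of volume at most $C(n^{1-1/d}w^{1/d}+w)$. For $\eps\in(0,1)$, this volume is at most
\begin{equation}\label{E:bdry}
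C\eps^{1/d}n\quad\text{if }w\leq\eps n,\qquad Cw/\eps\quad\text{if }w>\eps n.
\end{equation}

\textit{Step 1.} We show that, along any subsequence, the condition
\begin{equation}\label{E:adm}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\psi_n(\lambda s_n)=0
\end{equation}
implies $(T_n-\med T_n)/s_n\to0$ in probability. By \eqref{E:psi}, the sequence $\psi_n(s_n)$ is bounded. By Lemma~\ref{L:weak}, it suffices to prove that
\[
J_n:=\int\min\big\{1,s_n^{-2}\|D_vT_n\|_2^2\big\}\,\mu(\mathrm dv)\to0.
\]
Let $v=(x,K)$. We have $D_vT_n=0$ if the grain misses $W_n$, and always $\|D_vT_n\|_2\leq Cw$ by Lemma~\ref{L:grain}. By \eqref{E:hub}, there is $w_\eps$ such that $\|D_vT_n\|_2\leq\eps w$ whenever $x+K\subseteq W_n$ and $w\geq w_\eps$. Using \eqref{E:bdry} for the grains that meet $\partial W_n$, we obtain
\[
J_n\leq\frac{Cnw_\eps^2}{s_n^2}+\psi_n(s_n/\eps)+C\eps^{1/d}\psi_n(s_n)+\frac C\eps\,\E\big[w\1\{w>\eps n\}\big].
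\]
The right-hand side vanishes when we let $n\to\infty$ and then $\eps\to0$.

\textit{Step 2.} We show that
\begin{equation}\label{E:max}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}n\P(w>\lambda B_n)=0.
\end{equation}
Otherwise there are $\delta>0$ and, along a subsequence, numbers $t_n$ with $t_n/B_n\to\infty$ and $n\P(w>t_n)\geq\delta$. Since $w$ is unbounded, we may enlarge the $t_n$ so that in addition $t_n\to\infty$. Let
\[
E_n:=\{(x,K):w(K)>t_n,\ x+K\subseteq W_n\}.
\]
As $n\P(w>\eps n)\to0$ for every $\eps$, the bound \eqref{E:bdry} gives $\delta/2\leq\mu(E_n)\leq n$ for large $n$.

Let $v_n=(x_n,K_n)$ be independent of $\Phi$ and distributed according to the normalized restriction of $\mu$ to $E_n$. By the Mecke formula, the law of $\Phi\cup\{v_n\}$ has density $\#(\Phi\cap E_n)/\mu(E_n)$ with respect to that of $\Phi$. The second moment of this density is at most $1+2/\delta$. Let $F_n$ be whichever of $X_n$ and $S_n$ satisfies the hypothesis. By the Cauchy--Schwarz inequality, $(F_n(\Phi\cup\{v_n\})-A_n)/B_n$ is also tight. Hence $D_{v_n}F_n/B_n$ is tight.

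On the other hand, $D_{v_n}S_n=|K_n|$, and $D_{v_n}X_n/|K_n|\to-\bar\beta_p\neq0$ in probability by \eqref{E:hub}. Since $|K_n|/B_n\geq(t_n-1)/B_n\to\infty$, this is a contradiction.

\textit{Step 3.} By \eqref{E:psi} and \eqref{E:max}, condition \eqref{E:adm} holds for all $s_n\geq B_n$ for which $\psi_n(s_n)$ is bounded. In view of Step 1, it only remains to show that $\psi_n(B_n)$ is bounded.

Suppose that $\psi_n(B_n)\to\infty$ along a subsequence. By continuity we can choose $s_n>B_n$ with $\psi_n(s_n)=1$, and then $s_n/B_n\to\infty$ by \eqref{E:psi}. After suitable centering, $F_n/s_n$ tends to zero in probability by the hypothesis, and so does $T_n/s_n$ by Step 1. As $\bar\beta_p>0$, the same holds for $S_n/s_n$. Therefore
\[
\big|\E e^{\mathrm itS_n/s_n}\big|=\exp\big(-n\,\E[1-\cos(t|V|/s_n)]\big)\to1
\]
uniformly in $t\in[0,1]$. Since $\int_0^1(1-\cos tz)\,\mathrm dt\geq c\min\{1,z^2\}$, it follows that $n\,\E\min\{1,|V|^2/s_n^2\}\to0$. Together with $w^2\leq2+2|V|^2$ and $n/s_n^2\to0$, this gives $\psi_n(s_n)\to0$, a contradiction.
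\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
If $\E[|V|^2]<\infty$, then (a) holds and Theorem~\ref{T:bool}(ii) gives a non-degenerate normal limit. By the convergence of types theorem, every non-degenerate limit is normal.

Let $\E[|V|^2]=\infty$, and put $S_n':=\sum_{i\leq n}|V_i|$. The sum $S_n$ has a Poisson number of terms with mean $n$. Hence we can couple the two sums so that $\E|S_n-S_n'|\leq\sqrt n\,\E|V|$.

Suppose that $(X_n-A_n)/B_n$ has a non-degenerate limit. By Proposition~\ref{P:lin}, the variables $-\bar\beta_pS_n'/B_n$ have the same limit after centering. So $|V|$ lies in a domain of attraction. By the classical characterization \cite[Section~XVII.5]{Feller}, a non-negative variable with finite mean and infinite variance lies in a domain of attraction if and only if (a) or (b) holds. The limit is then normal or $\theta$-stable, respectively, and the normalizing constants satisfy $\sqrt n=o(B_n)$.

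Conversely, suppose that $(S_n'-A_n')/B_n$ converges in distribution to a non-degenerate $Y$. Then $\sqrt n=o(B_n)$, so $(S_n-A_n')/B_n$ has the same limit. Proposition~\ref{P:lin} now provides constants $A_{n,p}$ with
\[
\frac{\beta_p(Z\cap W_n)-A_{n,p}}{B_n}+\bar\beta_p\,\frac{S_n-A_n'}{B_n}\to0\qquad\text{in probability}
\]
for every $p\leq d-1$. This proves the joint convergence. Each coordinate of the limit is non-degenerate because $\bar\beta_p>0$.
\end{proof}

\end{document}
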